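\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\ex}{\mathrm{exp}}
\newcommand{\noninv}{\mathrm{ni}}

\begin{document}

\title{Rigidity of conjugacies, integrality of homomorphisms, and the classification of one-dimensional additive cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
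\maketitle

\begin{abstract}
We classify one-dimensional additive cellular automata over finite abelian groups as topological dynamical systems. To each automaton we attach five invariants. The main result (Thm.~\ref{thm.main}) says that two automata have the same invariants if and only if they become topologically conjugate after taking the product with a full shift. All their large powers are then conjugate as well. The extra shift can be dropped unless the characteristic polynomial has two irreducible factors, of two specific kinds, with a common zero. In particular, the invariants are complete for topological conjugacy itself on all reversible additive automata, all linear automata over $\Z/m\Z$, and all automata with irreducible characteristic polynomials.

Equality of the invariants is decidable (Thm.~\ref{thm.dec}). Hence so is topological conjugacy in these classes, and so is conjugacy up to a full shift for all additive automata.

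The classification rests on a rigidity theorem (Thm.~\ref{thm.rigid}): modulo homoclinic points, every continuous map that intertwines two transitive additive automata is affine. An example over $(\Z/5\Z)^2$ shows that the extra shift cannot always be dropped. In that exceptional family we do not decide conjugacy itself.
\end{abstract}

\tableofcontents

\section{On additive cellular automata up to topological conjugacy}

\subsection{The main theorem}

\begin{definition}
Let $G$ be a finite abelian group, and let $\sigma$ be the shift of $G^{\Z}$, so that $\sigma(c)_i=c_{i+1}$. An \emph{additive cellular automaton} (additive CA) over $G$ is a continuous endomorphism $F$ of $G^{\Z}$ that commutes with $\sigma$.

Two continuous self-maps $F$ and $F'$ of compact spaces are \emph{conjugate}, written $F\cong F'$, if $\varphi F=F'\varphi$ for some homeomorphism $\varphi$. We do not ask $\varphi$ to be additive or to commute with the shifts. Let $\sigma_k$ be the shift of $S_k=(\Z/k\Z)^{\Z}$. We call $F$ and $F'$ \emph{stably conjugate} if $F\times\sigma_k\cong F'\times\sigma_k$ for some $k\geq1$.
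\end{definition}

For a prime $p$, the automaton $F$ acts on each group $(p^jG/p^{j+1}G)^{\Z}$ by a matrix over $\Fp[x^{\pm1}]$, where $x$ stands for $\sigma$. Let $\chi_p\in\Fp[x^{\pm1}][t]$ be the product of the characteristic polynomials of these matrices.

\begin{definition}
A \emph{factor} of $F$ is a pair $(p,g)$, where $g$ is a monic irreducible divisor of $\chi_p$. It is \emph{constant} if $g\in\Fp[t]$. Otherwise, write $g=\sum_{i=l}^r g_i(t)x^i$ with $g_lg_r\neq0$. The \emph{width} of the factor is $r-l$, and we call the factor
\begin{itemize}
\item \emph{hyperbolic} if $g_l$ and $g_r$ are monomials in $t$;
\item \emph{expanding} if $g_l$ and $g_r$ lie in $\Fp$;
\item \emph{invertible} if $g(x,0)$ is a nonzero monomial in $x$;
\item \emph{shift-like} if it is hyperbolic and invertible;
\item \emph{critical} if it is neither hyperbolic nor invertible.
\end{itemize}
We call $F$ \emph{tangled} if, for some $p$, a shift-like factor and a critical factor have a common zero $(x,t)\in\overline{\mathbb F}_p^{\,\times}\times\overline{\mathbb F}_p$. Otherwise $F$ is \emph{untangled}.
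\end{definition}

\begin{example}
\textbf{(a)} The factor $t-x$ is shift-like, $t-x-x^{-1}$ is expanding, and $t-1-x$ is critical. The factor $t-x-x^2$ is hyperbolic, but neither expanding nor invertible. The factor $t^2-xt-1$ is invertible but not hyperbolic.

\textbf{(b)} A reversible $F$ has no critical factor, so it is untangled. If each $\chi_p$ is a power of an irreducible polynomial, then $F$ is untangled too. This covers all linear CA over $\Z/m\Z$.
\end{example}

Fix an integer $m$ that annihilates all alphabets under discussion, and set
\[
\Lambda=(\Z/m\Z)[t],\qquad R=\Lambda[x^{\pm1}].
\]
A \emph{system} is a compact metrizable abelian group $X$ with $mX=0$, together with a continuous endomorphism $F$. The letter $F$ also denotes the maps induced on invariant subgroups and quotients. An \emph{isomorphism} of systems is an additive conjugacy. The \emph{dual} of $X$ is the group $M$ of continuous homomorphisms $X\to\Z/m\Z$, which is a $\Lambda$-module via $tv=v\circ F$.

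The dual of an additive CA is a finitely generated $R$-module, with $x$ acting through $\sigma$. It has a filtration whose quotients are free modules over the rings $\Fp[x^{\pm1}]$. Its associated primes are therefore the ideals $(p,g)$ given by the factors of $F$.

\begin{definition}
A system is \emph{pure} if its dual $M$ comes with the structure of a finitely generated $R$-module whose associated primes all have the form $(p,g)$, with $g$ irreducible and monic in $t$. We call these primes the factors of the system.

For a set $\Sigma$ of factors, let $M_\Sigma$ be the submodule of all elements killed by a product of primes from $\Sigma$. The \emph{component} $X_\Sigma\subseteq X$ is the annihilator of $M_{\Sigma^c}$, where $\Sigma^c$ is the complement of $\Sigma$. We write $X_{\hyp}$, $X_{\ex}$ and $X_{\noninv}$ for the components of the hyperbolic, the expanding and the nonconstant non-invertible factors.
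\end{definition}

\begin{definition}\label{def.inv}
Let $F$ be an additive CA on $X=G^{\Z}$. Let $Y$ be the component of the nonconstant factors, and put
\[
X^\circ=Y/Y_{\ex},\qquad N=X^\circ_{\noninv},\qquad D=X^\circ_{\hyp}.
\]
The \emph{invariants} of $F$ are the following.
\begin{enumerate}
\item The integer $e^+=\prod p^{\mu w}$. The product runs over the expanding factors $(p,g)$, where $w$ is the width of $g$ and $\mu$ is its multiplicity in $\chi_p$.
\item The integer $e$, given by the same product over the shift-like factors.
\item The \emph{transient profile} $(\tau_j)_{j\geq0}$. Let $K_j=\ker F\cap F^jX$. Then $\tau_j$ is the index $[K_j:K_{j+1}]\in\{1,2,\ldots,\infty\}$, except that we put $\tau_j=*$ when $K_{j+1}$ is infinite and the index is finite and greater than $1$.
\item The \emph{periodic part} $F^nX/Y$ for large $n$, up to conjugacy.
\item The \emph{core}, which is the natural homomorphism $\kappa:N\to X^\circ/D$, up to isomorphism. An isomorphism from $\kappa$ to $\kappa'$ is a pair of isomorphisms of systems $\alpha:N\to N'$ and $\beta:X^\circ/D\to X'^\circ/D'$ with $\beta\kappa=\kappa'\alpha$.
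\end{enumerate}
\end{definition}

Here and below, primed symbols refer to a second automaton $F'$. We shall prove the following three theorems.

\begin{theorem}\label{thm.main}
Let $F$ and $F'$ be additive CA over finite abelian groups.

\textbf{(a)} $F$ and $F'$ are stably conjugate if and only if they have the same invariants. In this case $F\times\sigma_e\cong F'\times\sigma_e$, and $F^n\cong F'^n$ for all sufficiently large $n$.

\textbf{(b)} Assume that $F$ is untangled. Then $F$ and $F'$ are conjugate if and only if they have the same invariants.
\end{theorem}

\begin{theorem}\label{thm.dec}
It is decidable whether two additive CA have the same invariants. Hence stable conjugacy of additive CA is decidable, and conjugacy is decidable whenever one of the two automata is untangled.
\end{theorem}

\begin{theorem}\label{thm.rigid}
Let $(X,F)$ and $(X',F')$ be pure systems without constant factors. Let $\varphi:X\to X'$ be continuous, with $\varphi F=F'\varphi$ and $\varphi(0)=0$. Then:

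\textbf{(a)} $\varphi(a+b)-\varphi(a)-\varphi(b)\in X'_{\hyp}$ for all $a,b\in X$.

\textbf{(b)} $\varphi(a+b)-\varphi(a)-\varphi(b)\in X'_{\ex}$ for all $a\in X_{\noninv}$ and $b\in X$.
\end{theorem}

The condition $\varphi(0)=0$ costs nothing: $\varphi(0)$ is a fixed point, and translation by a fixed point commutes with $F'$.

\begin{example}
Let $F=1+\sigma$ on $\{0,1\}^{\Z}$. Its only fixed point is $0$, and its only factor is critical. So every continuous map commuting with $F$ is additive, and therefore commutes with $\sigma=F-1$. In particular, the only homeomorphisms commuting with $F$ are the powers of $\sigma$.
\end{example}

The dynamics of additive CA has so far been studied one property at a time. Sensitivity, equicontinuity and transitivity are decidable by \cite{DFGM}, positive expansivity by \cite{DFM}, and expansivity by \cite{CDM}. The entropy is computable \cite{CDKM}. See also \cite{BK} for group CA. All of these are conjugacy invariants, and Theorem~\ref{thm.main} addresses the underlying question of when two automata are the same dynamical system.

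For general CA, conjugacy is undecidable \cite{JK}, even for reversible ones \cite{Salo}. It is decidable for periodic CA \cite{Epp17} and for positively expansive CA \cite{JK}, and the elementary CA were classified in \cite{Epp15}.

Rigidity of topological conjugacies is classical for automorphisms of tori \cite{AP}. On zero-dimensional groups it fails badly in the expansive case, where every transitive automorphism is conjugate to a full shift \cite{Kit}; see the survey \cite{MSW}. Theorem~\ref{thm.rigid} shows that such failures come from homoclinic points. Its proof takes differences along groups of asymptotic points, an idea used by Bhattacharya and Schmidt \cite{BS} for measurable conjugacies of $\Z^d$-actions.

\subsection{Ingredient 1: Components}

Let $\Q$ be the localization of $\Lambda$ at the monic polynomials. This is an Artinian ring whose ideals are generated by the divisors of $m$, and its residue fields are the $\Fp(t)$ with $p\mid m$. Every finitely generated $\Q$-module is a direct sum of cyclic modules, and so embeds in a free one.

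We call a $\Lambda$-module $M$ \emph{torsion-free} if it embeds in $M\otimes\Q$. When $M\otimes\Q$ has finite length, the \emph{size} of $M$ is the product of the characteristics of the composition factors of $M\otimes\Q$. Size is multiplicative in short exact sequences.

\begin{lemma}\label{lem.comp}
Let $X$ be a pure system with dual $M$.

\textbf{(a)} The systems $X_\Sigma$ and $X/X_\Sigma$ are pure. Their factors are those of $X$ inside and outside $\Sigma$, respectively. We have $(X_\Sigma)_{\Sigma'}=X_{\Sigma\cap\Sigma'}$, and the image of $X_{\Sigma'}$ in $X/X_\Sigma$ is $(X/X_\Sigma)_{\Sigma'}$.

\textbf{(b)} The group $(X_\Sigma\cap X_{\Sigma'})/X_{\Sigma\cap\Sigma'}$ is finite. It is trivial unless some maximal ideal of $R$ contains both a factor in $\Sigma\setminus\Sigma'$ and a factor in $\Sigma'\setminus\Sigma$.

\textbf{(c)} If all factors are constant, then $F^{a+b}=F^a$ for some $a,b\geq1$.

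\textbf{(d)} If no factor is constant, then $M$ embeds in some $\Q^r$, and $f(F)$ is surjective with finite kernel for every monic $f\in\Lambda$. The size of $M$ is $\prod p^{\mu w}$, taken over the factors $\mathfrak q=(p,g)$, where $w$ is the width and $\mu$ is the length of $M_{\mathfrak q}$ over $R_{\mathfrak q}$.

\textbf{(e)} If all factors are invertible, then $F$ is bijective.
\end{lemma}

\begin{proof}
The duals of $X_\Sigma$ and $X/X_\Sigma$ are $M/M_{\Sigma^c}$ and $M_{\Sigma^c}$. All factors are primes of dimension one, so none is embedded, and \textbf{(a)} follows by primary decomposition.

The dual of the group in \textbf{(b)} is $M_{\Sigma^c\cup\Sigma'^c}/(M_{\Sigma^c}+M_{\Sigma'^c})$. Its localization at a prime $\mathfrak p$ vanishes unless $\mathfrak p$ contains factors from both $\Sigma\setminus\Sigma'$ and $\Sigma'\setminus\Sigma$. Such a $\mathfrak p$ is maximal. This gives \textbf{(b)}.

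In \textbf{(c)}, some monic $f\in\Lambda$ kills $M$, and the ring $\Lambda/f\Lambda$ is finite.

In \textbf{(d)}, a monic $f$ lies in no associated prime. So it acts injectively on $M$, with a cokernel of dimension zero, which is finite. The claims about $M\otimes\Q$ hold because $(R/\mathfrak q)\otimes\Q$ is a field of degree $w$ over $\Fp(t)$.

Finally, $(p,g)$ is invertible exactly when $t$ is a unit modulo $(p,g)$. So in \textbf{(e)}, $t$ is a unit modulo the annihilator of $M$.
\end{proof}

For an additive CA, the length $\mu$ in \textbf{(d)} is the multiplicity of $g$ in $\chi_p$.

\subsection{Ingredient 2: Homoclinic points}

We attach three subgroups to a system $X$:
\begin{itemize}
\item $X^s$ consists of all $c$ with $F^nc\to0$;
\item $X^u$ consists of all $c$ that have a backward orbit tending to $0$;
\item $X^k=\bigcup_n\ker F^n$.
\end{itemize}

\begin{proposition}\label{prop.hom}
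Let $X$ be pure without constant factors. Then $X^s$ and $X^u$ are dense in $X$, and
\[
\overline{X^s\cap X^u}=X_{\hyp},\qquad \overline{X^k\cap X^u}=X_{\ex},\qquad \overline{X^k}=X_{\noninv}.
\]
\end{proposition}

\begin{proof}
Let $M$ be the dual of $X$. A two-sided orbit $(c_n)_{n\in\Z}$ defines a $\Lambda$-linear map $h(v)=\sum_nv(c_n)t^{-n}$ from $M$ to the two-sided formal series over $\Z/m\Z$. Every such map arises from a unique orbit.

The orbit tends to $0$ as $n\to+\infty$ exactly when $h(M)\subseteq(\Z/m\Z)((t))$. It tends to $0$ as $n\to-\infty$ exactly when $h(M)\subseteq(\Z/m\Z)((t^{-1}))$. Consequently $X^s\cap X^u$ is the union of the orbits given by $\Hom_\Lambda(M,\Lambda[t^{-1}])$, and $X^k\cap X^u$ is the union of those given by $\Hom_\Lambda(M,\Lambda)$.

A subgroup of $X$ is dense if it separates the points of $M$. Now $M$ embeds in $\Q^r$. Also $\Q$ embeds in both rings of Laurent series, because monic polynomials are units there. Hence $X^s$ and $X^u$ are dense.

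Next we treat $X^s\cap X^u$. Let $M_1$ be the dual of $X_{\hyp}$. For a hyperbolic factor $\mathfrak q$, the ring $(R/\mathfrak q)[t^{-1}]$ is finite over $\Lambda[t^{-1}]$. So $M_1[t^{-1}]$ is a finitely generated torsion-free $\Lambda[t^{-1}]$-module. Embedding it in $\Q^r$ and clearing denominators, we embed it in $\Lambda[t^{-1}]^r$. Thus $X^s\cap X^u$ contains a dense subgroup of $X_{\hyp}$.

Conversely, let $H=\Hom_\Lambda(M,\Lambda[t^{-1}])$. Evaluation at finitely many elements that span $M\otimes\Q$ embeds $H$ in a free $\Lambda[t^{-1}]$-module of finite rank. So $H$ is finitely generated over $\Lambda[t^{-1}]$, and $x$ and $x^{-1}$ act on it as integral elements. Combining their two monic equations, we obtain a polynomial $w(x)$ over $\Lambda[t^{-1}]$ that kills $H$ and whose two extreme coefficients are $1$. Multiply $w$ by a power of $t$ so that $w\in R$.

A factor that divides $w$ modulo $p$ is hyperbolic. Hence, if $\Sigma$ is the set of non-hyperbolic factors, $M_\Sigma/wM_\Sigma$ is finite. For $h\in H$, the image $h(M_\Sigma)$ is then a finite submodule of $\Lambda[t^{-1}]$, so it is zero. This shows $X^s\cap X^u\subseteq X_{\hyp}$.

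The same two arguments, with $\Lambda$ in place of $\Lambda[t^{-1}]$, give $\overline{X^k\cap X^u}=X_{\ex}$.

Finally, the annihilator of $X^k$ is $\bigcap_nt^nM$. By Krull's intersection theorem, it consists of those $v$ whose annihilator is comaximal with $t$. These are the elements killed by a product of invertible factors. Hence $\overline{X^k}=X_{\noninv}$.
\end{proof}

\begin{lemma}\label{lem.cosets}
Let $\varphi$ be as in Theorem~\ref{thm.rigid}, and let $\bullet\in\{s,u,k\}$. Then $\varphi(c+a)-\varphi(c)\in X'^\bullet$ for all $c\in X$ and $a\in X^\bullet$. Hence $\varphi$ maps the cosets of $X_{\hyp}$, $X_{\ex}$ and $X_{\noninv}$ into cosets of the corresponding subgroups of $X'$.
\end{lemma}

\begin{proof}
We have $F'^n(\varphi(c+a)-\varphi(c))=\varphi(F^nc+F^na)-\varphi(F^nc)$. This settles $\bullet=k$ and, by uniform continuity, $\bullet=s$.

For $\bullet=u$, choose a backward orbit $(a_n)$ of $a$ that tends to $0$. Since $F$ is surjective, $c$ has some backward orbit $(c_n)$. Then $\varphi(c_n+a_n)-\varphi(c_n)$ is a backward orbit that tends to $0$. The last claim follows from Proposition~\ref{prop.hom} by taking closures.
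\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rigid}]
Put $\delta(a,b)=\varphi(a+b)-\varphi(a)-\varphi(b)$. If $a\in X^\bullet$, then both $\varphi(b+a)-\varphi(b)$ and $\varphi(a)-\varphi(0)$ lie in $X'^\bullet$, and so does $\delta(a,b)$. The same holds when $b\in X^\bullet$. Therefore
\[
\delta(X^s\times X^u)\subseteq X'^s\cap X'^u,\qquad \delta(X^k\times X^u)\subseteq X'^k\cap X'^u.
\]
Since $\delta$ is continuous, Proposition~\ref{prop.hom} yields both parts of the theorem.
\end{proof}

\subsection{Ingredient 3: Cohomological equations}

In this subsection, $B$ is a compact metrizable zero-dimensional space. Note that every system is such a space.

\begin{lemma}\label{lem.lift}
Let $\pi:A\to A'$ be a continuous surjective homomorphism of compact metrizable abelian groups of finite exponent. Let $f:B\to A'$ be continuous. Then $f$ has a continuous lift to $A$, and any continuous lift on a closed subset of $B$ extends to one on $B$.
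\end{lemma}

\begin{proof}
The map $\pi$ has a continuous section $s$ \cite[I.1.2]{Serre}, so $sf$ is a lift. A lift on a nonempty closed set $B_0$ differs from $sf$ by a continuous map $B_0\to\ker\pi$. This map extends to $B$, because $B_0$ is a retract of $B$.
\end{proof}

A system is \emph{unilateral} if its dual is a finitely generated torsion-free $\Lambda$-module. It is \emph{bilateral} if $F$ is bijective and its dual is a finitely generated torsion-free $\Lambda[t^{-1}]$-module. Its \emph{size} is the size of its dual.

A pure system with only expanding factors is unilateral, and one with only shift-like factors is bilateral. A pure system with only hyperbolic factors is a quotient of a bilateral system, since its dual $M$ embeds in $M[t^{-1}]$.

The last part of the next lemma is the abelian case of a theorem of Kitchens \cite{Kit}.

\begin{lemma}\label{lem.cohom}
Let $A$ be a system and $h:B\to B$ a continuous map. Assume that $A$ is unilateral, or that $A$ is a quotient of a bilateral system and $h$ is bijective.

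\textbf{(a)} Every continuous $c:B\to A$ has the form $Fu-uh$ with $u:B\to A$ continuous.

\textbf{(b)} If $A$ is a closed invariant subgroup of a system $W$ and $(B,h)=(W/A,F)$, then $W\to W/A$ has a continuous equivariant section. Hence $W$ is conjugate to $(W/A)\times A$.

\textbf{(c)} A unilateral system of size $k$ is conjugate to the one-sided full shift on $k$ symbols. A bilateral system of size $k$ is conjugate to $\sigma_k$.
\end{lemma}

\begin{proof}
\textbf{(a)} First let $A$ be the one-sided or two-sided shift over $\Fp$. The equation reads $u_{i+1}=u_ih+c_i$. Put $u_0=0$ and solve recursively; in the two-sided case use $h^{-1}$ for negative $i$. By Lemma~\ref{lem.lift}, solvability for all $c$ passes to quotients and to extensions of systems.

So it suffices to show that the dual $M$ of a unilateral (respectively, bilateral) system has a filtration with quotients $\Fp[t]$ (respectively, $\Fp[t^{\pm1}]$). Take divisors $1=d_0\mid d_1\mid\cdots\mid d_n=m$ with prime ratios, and let $M[d]$ be the kernel of multiplication by $d$. Multiplication by $d_{j-1}$ embeds $M[d_j]/M[d_{j-1}]$ in $M[p]$, where $p=d_j/d_{j-1}$. This quotient is thus finitely generated and torsion-free over a principal ideal domain, hence free.

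\textbf{(b)} Take a continuous section $s_0$ and solve $Fu-uh=Fs_0-s_0h$. Then $s=s_0-u$ is equivariant, and $w\mapsto(w+A,\ w-s(w+A))$ is a conjugacy.

\textbf{(c)} Apply \textbf{(b)} repeatedly along the above filtration.
\end{proof}

\subsection{Splitting off the equicontinuous part}

Let $F$ be an additive CA on $X$, and let $T=X/Y$. By Lemma~\ref{lem.comp} we have $F^{a+b}=F^a$ on $T$. Thus $T=T_0\times T_1$, where $T_0=\ker F^a$ and $T_1=F^aT$. Since $F(Y)=Y$, the system $T_1$ is the periodic part of $F$.

\begin{proposition}\label{prop.split}
The system $X$ is conjugate to $T_0\times T_1\times Y_{\ex}\times X^\circ$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem.cohom} \textbf{(b)} gives $Y\cong Y_{\ex}\times X^\circ$. It remains to find a continuous equivariant section $s$ of $\pi:X\to T$. We build it on a growing closed invariant set, starting with $s(0)=0$.

\emph{Step 1: the section on $T_1$.} We treat the divisors $d$ of $b$ in increasing order. Let $T^{[d]}$ and $X^{[d]}$ be the fixed groups of $F^d$, and let $B_0$ be the set on which $s$ is already defined. Since $F^d-1$ is surjective on $Y$ with finite kernel, $\pi:X^{[d]}\to T^{[d]}$ is surjective with finite kernel.

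By Lemma~\ref{lem.lift}, this map has a continuous section $s_0$ that agrees with $s$ on $B_0\cap T^{[d]}$. The defect $Fs_0-s_0F$ takes finitely many values and vanishes on $B_0\cap T^{[d]}$. So it vanishes on a clopen invariant neighborhood $O$ of that set in $T^{[d]}$. Put $s=s_0$ on $O$.

On $T^{[d]}\setminus O$ all points have least period $d$, so there is a clopen fundamental domain. Put $s=s_0$ on this domain and extend by equivariance.

\emph{Step 2: from $F^{-j}T_1$ to $F^{-j-1}T_1$.} Since $F(Y)=Y$, the homomorphism $c\mapsto(\pi c,Fc)$ maps $X$ onto $\{(q,c')\in T\times X: Fq=\pi c'\}$. The map $q\mapsto(q,s(Fq))$ is defined on $F^{-j-1}T_1$, and $s$ lifts it on $F^{-j}T_1$. Extend this lift by Lemma~\ref{lem.lift}. After $a$ steps, $s$ is defined on all of $T$.
\end{proof}

The transient profile makes sense for every system, and it is a conjugacy invariant. Indeed, a conjugacy may be assumed to fix $0$, and then it maps each $K_j$ onto $K_j'$. The index $[K_j:K_{j+1}]$ is $1$ exactly when the two sets coincide. It is finite exactly when $K_{j+1}$ is open in $K_j$. When $K_j$ is finite, it is a ratio of cardinalities.

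Since $F$ is bijective on $T_1$, and surjective with finite kernel on $Y$, Proposition~\ref{prop.split} shows that $X$ and $T_0$ have the same transient profile.

\begin{proposition}\label{prop.nil}
Two nilpotent systems with the same transient profile are conjugate.
\end{proposition}

\begin{proof}
Let $A$ be a system with $F^n=0$. Using Lemma~\ref{lem.lift} and downward induction on $j$, choose a continuous section $s:FA\to A$ of $F$ with $s(0)=0$ and $s(F^{j+1}A)\subseteq F^jA$ for all $j$. Put $\theta(c)=c-s(Fc)$, so that $\theta(F^jA)\subseteq K_j$. The map
\[
c\mapsto(\theta(c),\theta(Fc),\ldots,\theta(F^{n-1}c))
\]
is a homeomorphism from $A$ onto $K_0\times\cdots\times K_{n-1}$. Its inverse sends $(k_j)$ to $c_0$, where $c_n=0$ and $c_j=k_j+s(c_{j+1})$. It turns $F$ into the left shift with a zero appended.

Let $U_j=K_j/K_{j+1}$. Continuous sections $U_j\to K_j$ fixing $0$ identify $K_i$ with $\prod_{j\geq i}U_j$, for all $i$ at once. Hence $A$ is conjugate to $\prod_jL_j(U_j)$, where $L_j(U)$ denotes $U^{j+1}$ with the map $(a_0,\ldots,a_j)\mapsto(a_1,\ldots,a_j,0)$.

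Each $U_j$ is finite or a Cantor set, so its cardinality determines it as a pointed space. If $\tau_i=*$, then $U_j$ is infinite for some $j>i$. It therefore suffices to prove
\[
L_i(U)\times L_j(C)\cong L_i(U')\times L_j(C)
\]
for $i<j$, a Cantor group $C$, and nontrivial finite groups $U$ and $U'$.

Fix homeomorphisms $h_1:(U\setminus\{0\})\times C\to(U'\setminus\{0\})\times C$ and $h_2:U\times C\to U'\times C$. Given $(a,c)$ with $a\neq0$, let $r$ be the largest index with $a_r\neq0$. Apply $h_1$ to $(a_r,c_r)$, apply $h_2$ to each $(a_q,c_q)$ with $q<r$, and keep the other entries. Send $(0,c)$ to $(0,c)$. This is a homeomorphism that commutes with the two shifts.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}: the invariants are invariant}

\begin{proposition}\label{prop.nec}
Stably conjugate additive CA have the same invariants.
\end{proposition}

\begin{proof}
All factors of $\sigma_k$ are shift-like. Passing from $F$ to $F\times\sigma_k$ thus multiplies $e$ by $k$ and leaves the other invariants unchanged. So we may assume that there is a conjugacy $\varphi:X\to X'$ with $\varphi(0)=0$. We have already seen that the transient profiles agree.

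For large $n$, the map $\varphi$ sends $F^nX$ onto $F'^nX'$. On $F^nX/Y=T_1$ the map $F$ has finite order. So the points of $F^nX$ that are forward asymptotic to a given point $c$ form the set $c+Y^s$, whose closure is $c+Y$. Hence $\varphi$ induces a conjugacy $T_1\to T_1'$, and restricts to a conjugacy $Y\to Y'$.

Apply Lemma~\ref{lem.cosets} to this restriction and to its inverse. We obtain conjugacies $Y_{\ex}\to Y'_{\ex}$ and $\varphi^\circ:X^\circ\to X'^\circ$. The first gives $e^+=e'^+$, by Lemma~\ref{lem.cohom} \textbf{(c)}.

By Lemma~\ref{lem.cosets} again, $\varphi^\circ$ induces a conjugacy $X^\circ/N\to X'^\circ/N'$. This in turn restricts to a conjugacy between the hyperbolic components. These are bilateral of sizes $e$ and $e'$, so $e=e'$.

Finally, $\varphi^\circ$ induces conjugacies $\alpha:N\to N'$ and $\beta:X^\circ/D\to X'^\circ/D'$ with $\beta\kappa=\kappa'\alpha$. The map $\beta$ is additive by Theorem~\ref{thm.rigid} \textbf{(a)}. The map $\alpha$ is additive by Theorem~\ref{thm.rigid} \textbf{(b)}, since $X'^\circ$ has no expanding factor. So the cores are isomorphic.
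\end{proof}

\subsection{Proof of Theorem \ref{thm.main}: the invariants are complete}

We need a version of Lemma~\ref{lem.cohom} that respects translations by a subgroup.

\begin{lemma}\label{lem.eqsplit}
Let $A$ and $Z$ be closed invariant subgroups of a system $W$, with $A\cap Z=0$. Assume that $F$ is bijective on $W/A$ and that $Z$ is bilateral of size $k$. Then there is a conjugacy $W\to(W/Z)\times S_k$ that commutes with translations by $A$, where $A$ acts on the first factor only.
\end{lemma}

\begin{proof}
Regard $Z$ as a subgroup of $W/A$. The map $F$ is bijective on the quotient $W/(A+Z)$, so Lemma~\ref{lem.cohom} gives an equivariant section $s:W/(A+Z)\to W/A$. Put
\[
\rho(w)=(w+A)-s(w+A+Z)\in Z.
\]
Then $\rho$ is equivariant, and $\rho(w+a+z)=\rho(w)+z$ for $a\in A$ and $z\in Z$. So $w\mapsto(w+Z,\rho(w))$ is a conjugacy onto $(W/Z)\times Z$ that commutes with translations by $A$. It remains to use $Z\cong S_k$.
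\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The ``only if'' statements follow from Proposition~\ref{prop.nec}. Assume that $F$ and $F'$ have the same invariants, and let $(\alpha,\beta)$ be an isomorphism of their cores.

By Proposition~\ref{prop.nil} and Lemma~\ref{lem.cohom} \textbf{(c)}, the systems $T_0$, $T_1$ and $Y_{\ex}$ are conjugate to their primed versions. By Proposition~\ref{prop.split}, we only need to compare $X^\circ$ with $X'^\circ$.

Let $C=N_{\hyp}$. By Proposition~\ref{prop.hom} we have $\alpha(C)=C'$. Put
\[
\bar X=X^\circ/C,\qquad \bar N=N/C,\qquad Z=D/C,\qquad J=\bar N\cap Z=(\ker\kappa)/C.
\]
The system $Z$ has only shift-like factors, and it is bilateral of size $e$. The map $F$ is bijective on $\bar X/\bar N=X^\circ/N$. The map $\alpha$ induces an isomorphism $J\to J'$. By Lemma~\ref{lem.comp} \textbf{(b)}, the group $J$ is finite, and $J=0$ if $F$ is untangled.

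Call a conjugacy $\psi$ \emph{compatible} if $\psi(c+\nu)=\psi(c)+\alpha(\nu)$ for all $\nu\in\bar N$. On a product with a full shift, $\bar N$ acts on the first factor. Call a closed invariant subgroup $Z_0\subseteq Z$ \emph{admissible} if $Z_0\cap J=0$ and both $Z_0$ and $Z/Z_0$ are bilateral.

\begin{quote}
\emph{Claim 1:} Let $Z_0\subseteq Z$ and $Z_0'\subseteq Z'$ be admissible, with quotients of sizes $a$ and $a'$. If $aa'$ divides $ke$, then there is a compatible conjugacy $\bar X\times S_k\to\bar X'\times S_k$.
\end{quote}

[\emph{Proof of Claim 1:} Put $X_1=\bar X/Z_0$ and $Z_1=Z/Z_0$. The group $\bar N$ embeds in $X_1$. Lemma~\ref{lem.eqsplit} gives conjugacies
\[
\bar X\cong X_1\times S_{e/a},\qquad \bar X'\cong X_1'\times S_{e/a'}
\]
that commute with translations by $\bar N$ and $\bar N'$, respectively.

We now argue as in Schanuel's lemma. Since $X_1/Z_1=X^\circ/D$, we can form
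\[
W=\{(c,c')\in X_1\times X_1':\ \beta(c+Z_1)=c'+Z_1'\}.
\]
As $\beta\kappa=\kappa'\alpha$, the group $W$ contains $A=\{(\nu,\alpha\nu):\nu\in\bar N\}$. The two projections of $W$ are surjective. Their kernels $0\times Z_1'$ and $Z_1\times0$ meet $A$ trivially. The map $F$ is bijective on $W/A$, which is an extension of $X_1/\bar N$ by $Z_1'$.

Two applications of Lemma~\ref{lem.eqsplit} thus give a compatible conjugacy
\[
X_1\times S_{a'}\cong W\cong X_1'\times S_a.
\]
Multiplying it by $S_{ke/(aa')}$ proves the claim.]

\begin{quote}
\emph{Claim 2:} If there is a compatible conjugacy $\bar\psi:\bar X\times S_k\to\bar X'\times S_k$, then $X^\circ\times S_k\cong X'^\circ\times S_k$.
\end{quote}

[\emph{Proof of Claim 2:} Let $V=X^\circ\times S_k$ and $B=V/N$. Choose a continuous section $s:B\to V$. Choose a continuous map $\ell:B\to V'$ such that $\ell(b)+C'=\bar\psi(s(b)+C)$. Define
\[
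\psi_0(s(b)+\nu)=\ell(b)+\alpha(\nu)\qquad(b\in B,\ \nu\in N).
\]
This map lifts $\bar\psi$. It is a homeomorphism, because it induces a bijection $V/N\to V'/N'$ and is a bijection on each coset.

The defect $F'\psi_0-\psi_0F$ has values in $C'$ and is constant on the cosets of $N$. So it is a continuous map $B\to C'$. Now $F$ is bijective on $B$, and $C'$ is a quotient of a bilateral system. By Lemma~\ref{lem.cohom}, the defect equals $F'u-uF$ for some continuous $u:B\to C'$. Then $v\mapsto\psi_0(v)-u(v+N)$ is a conjugacy.]

We apply these claims three times.

First take $Z_0=0$ and $Z_0'=0$. Then $a=a'=e$, and we may take $k=e$. Hence $F\times\sigma_e\cong F'\times\sigma_e$.

If $F$ is untangled, then $J$ and $J'$ vanish, and we take $Z_0=Z$ and $Z_0'=Z'$. Then $a=a'=1$, and $k=1$ proves \textbf{(b)}.

Finally, both claims remain valid with $F^n$ in place of $F$ and $t^n$ in place of $t$; the size of $Z$ then becomes $e^n$. Choose $d$ elements of the dual of $Z$ whose restrictions generate the dual group of $J$. Let $L$ be the saturation, with respect to monic polynomials in $t^n$, of the $(\Z/m\Z)[t^{\pm n}]$-module that they generate. The annihilator $Z_0$ of $L$ is admissible for $F^n$. The size $a$ of $Z/Z_0$ divides both $m^d$ and $e^n$.

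The same construction applies to $F'$. Since $d$ does not depend on $n$, the product $aa'$ divides $e^n$ for all large $n$. Taking $k=1$, we get $F^n\cong F'^n$. This completes the proof of Theorem~\ref{thm.main}.
\end{proof}

\section{Decidability of conjugacy}

The main task is to decide whether two cores are isomorphic. Dually, this is an isomorphism problem over $\Lambda$ for modules that are finitely generated over $R$, but in general not over $\Lambda$.

We use two kinds of standard algorithms. The first kind computes kernels, intersections and primary decompositions of finitely generated modules over finitely generated commutative rings \cite{GTZ}. The second computes Riemann--Roch spaces and divisor class groups in function fields over finite fields \cite{Hess}. For a ring of $S$-integers in such a field, this lets us compute generators of the unit group, and decide whether a fractional ideal is principal.

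\subsection{Computing homomorphisms by integrality}

Let $M$ and $M'$ be duals of pure systems without constant factors, and put
\[
\mathcal W=\Hom_\Q(M\otimes\Q,\ M'\otimes\Q).
\]
This finitely generated $\Q$-module has two commuting automorphisms, $\xi(A)=Ax$ and $\eta(A)=xA$. It is the direct sum of its primary components at the maximal ideals of the Artinian ring $\Q[\xi,\eta]$.

Call such a maximal ideal \emph{good} if $\xi$ and $\xi^{-1}$ are integral over $\Fp[\eta^{\pm1}]$ in its residue field. This can be read off from the minimal polynomial of $\xi$ over $\Fp(\eta)$. Let $\mathcal W_{\rm good}$ be the sum of the good components.

\begin{proposition}\label{prop.homs}
The group $H=\Hom_\Lambda(M,M')$ is contained in $\mathcal W_{\rm good}$. It is a finitely generated $R$-module, with $x$ acting as $\eta$, and a presentation of it can be computed.
\end{proposition}

\begin{proof}
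Put $R_0=(\Z/m\Z)[\eta^{\pm1}]$. Choose $v_1,\ldots,v_r\in M$ that generate $M$ over $(\Z/m\Z)[x^{\pm1}]$ and span $M\otimes\Q$ over $\Q$. Let
\[
\mathcal W_0=\{A\in\mathcal W: Av_i\in M'\text{ for all }i\}.
\]
This is the submodule of $(M')^r$ cut out by the $\Q$-linear relations among the $v_i$. So it is computable and finitely generated over $R_0$. Moreover, $A\in H$ if and only if $\xi^nA\in\mathcal W_0$ for all $n\in\Z$.

Thus $H$ is a finitely generated $R_0$-module that is stable under $\xi^{\pm1}$. By the Cayley--Hamilton theorem, $\xi$ and $\xi^{-1}$ satisfy monic equations over $R_0$ on $H$. They satisfy the same equations on the $\Q$-span of $H$. Therefore $H\subseteq\mathcal W_{\rm good}$.

On $\mathcal W_{\rm good}$, both $\xi$ and $\xi^{-1}$ satisfy computable monic equations over $R_0$. To find them, lift the equations from the residue fields and take a product of powers. Let $d$ bound their degrees. Then every power of $\xi$ is an $R_0$-linear combination of the $\xi^j$ with $|j|\leq d$. Hence
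\[
H=\mathcal W_{\rm good}\cap\bigcap_{|j|\leq d}\xi^j\mathcal W_0,
\]
and this finite intersection can be computed.
\end{proof}

\subsection{The isomorphism problem for cores}

\begin{theorem}\label{thm.cores}
It is decidable whether the cores of two additive CA are isomorphic.
\end{theorem}

The problem splits over the primes dividing $m$, so we assume that $m$ is a power of $p$. The dual of a core is a diagram $\mathbf M=(M_1\to M_2)$ of $R$-modules. After localization at a factor, the arrow is bijective if the factor is critical; otherwise one of its ends is zero.

Let $\mathbf M$ and $\mathbf M'$ be two such diagrams. Let $E$ be the ring of $\Lambda$-linear endomorphisms of $\mathbf M\oplus\mathbf M'$. By Proposition~\ref{prop.homs}, $E$ is a computable, finitely generated left $R$-module. So are its direct summands
\[
H=\Hom_\Lambda(\mathbf M,\mathbf M'),\qquad H'=\Hom_\Lambda(\mathbf M',\mathbf M).
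\]
Put $\mathcal B=E\otimes\Q$.

\begin{lemma}\label{lem.splitalg}
There is a surjective homomorphism $\rho:\mathcal B\to\prod_iL_i^{n_i\times n_i}$ with nilpotent kernel, where the $L_i$ are finite field extensions of $\Fp(t)$.
\end{lemma}

\begin{proof}
The algebra $\mathcal B$ is finite over $\Q$. By Wedderburn's theorem, it suffices to show that every simple $\mathcal B$-module $U$ has a commutative endomorphism ring. Let $V_1\to V_2$ be the diagram $(\mathbf M\oplus\mathbf M')\otimes\Q$. Since $\mathcal B$ acts faithfully on $V_1\oplus V_2$, the module $U$ is a composition factor of some $V_j$.

Consider one primary component of this diagram with respect to $x$. Let $\mathcal A$ be the local Artinian ring through which $\Q[x]$ acts on it, with maximal ideal $\mathfrak m$. For some $a$, the residue of $y=x^{p^a}$ is separable over $\Fp(t)$. By Hensel's lemma, a monic lift of its minimal polynomial has a root $z\in\mathcal A$ with $z\equiv y\pmod{\mathfrak m}$.

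The ring $\mathcal A_0=\Q[z]$ is local with maximal ideal $(p)$. Since $y^{p^b}-z^{p^b}\in\mathfrak m^{b+1}$ for all $b$, it contains $x^q$ for some power $q$ of $p$. As a module over the principal ideal ring $\mathcal A_0$, our component is a direct sum of cyclic diagrams. Each of these has the form $C\to0$, or $0\to C$, or $C\xrightarrow{\sim}C$.

Let $\varepsilon$ be the projection onto one of these cyclic diagrams. The maps in $\mathcal A_0\varepsilon$ commute with $x^q$, and our modules are finitely generated over $\Lambda[x^{\pm q}]$. So a monic multiple of each such map preserves the modules. That is, $\mathcal A_0\varepsilon\subseteq\mathcal B$.

The projections $\varepsilon$ sum to $1$, so $\varepsilon U\neq0$ for one of them. Then $\varepsilon U$ is a subquotient of a cyclic $\mathcal A_0$-module and is killed by $p$. It is thus one-dimensional over the field $\mathcal A_0/(p)$. The division ring $\End_{\mathcal B}(U)$ acts linearly on $\varepsilon U$, so it embeds in this field.
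\end{proof}

We can find $\rho$ by exhaustive search, since its properties are checked by linear algebra over $\Fp(t)$. We choose bases in which the projections onto $\mathbf M$ and $\mathbf M'$ are diagonal. If their ranks differ in some component, then $\mathbf M\not\cong\mathbf M'$. So assume that both ranks equal $d_i$ in the $i$-th component.

The elements $A$ of $H$ and of $H'$ are then sent to square off-diagonal blocks. Let $\delta(A)\in\prod_iL_i$ be the tuple of determinants of these blocks.

Let $\mathcal S_i$ be the finite set of places of $L_i$ at which $t$, or a coefficient of the characteristic polynomial of $\rho_i(x)^{\pm1}$, has a pole. Let $\OO_i$ be the ring of $\mathcal S_i$-integers of $L_i$. Put $\OO=\prod_i\OO_i$ and $\Omega=\prod_i\OO_i^{n_i\times n_i}$.

\begin{lemma}\label{lem.comm}
There is a nonzero $g\in\Fp[t]$ with $g\Omega\subseteq\rho(E)\subseteq g^{-1}\Omega$. A polynomial that satisfies the second inclusion can be computed.
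\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, all powers of $\rho(x)$ are $\OO$-linear combinations of finitely many of them. Since $E$ is finitely generated over $R$, this gives the second inclusion effectively.

For the first inclusion, choose a nonzero $f\in\Fp[t]$ such that $\rho(E)$ contains $f$ times every matrix unit. Let $C_i$ be the set of those $c\in L_i$ for which $c$ times the $i$-th identity matrix lies in $\rho(E)$. This is an $\Fp[t]$-module closed under multiplication. It lies in $g^{-1}\OO_i$, and hence in $\OO_i$.

Multiplying by matrix units, we see that $C_i$ contains $f^2$ times every entry of every matrix in $\rho_i(E)$. These entries span $L_i$ over $\Fp(t)$. They are unbounded at every place of $\mathcal S_i$, because $\rho_i(E)$ contains all $t^n$ and all $\rho_i(x)^{\pm n}$.

So the ring $\Fp[t]+C_i$ contains a finitely generated subring that contains $t$ and has normalization $\OO_i$. Since normalization is finite, $f_1\OO_i\subseteq\Fp[t]+C_i$ for some nonzero $f_1\in\Fp[t]$. Then $ff_1\OO_i^{n_i\times n_i}\subseteq\rho(E)$.
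\end{proof}

\begin{lemma}\label{lem.crit}
We have $\mathbf M\cong\mathbf M'$ if and only if $\delta(A)\delta(A')\in\OO^\times$ for some $A\in H$ and $A'\in H'$.
\end{lemma}

\begin{proof}
The maps $A$ and $A'$ are both isomorphisms exactly when $A+A'$ is a unit of $E$. The determinants of $\rho(A+A')$ are the entries of $\delta(A)\delta(A')$, up to sign. So it suffices to show that an element $P\in E$ is a unit if and only if $\det\rho(P)\in\OO^\times$.

The ring $E^*=\OO\rho(E)$ is a finitely generated $\OO$-module. Hence the characteristic polynomials of its elements have coefficients in $\OO$. This proves ``only if''.

Conversely, if $\det\rho(P)\in\OO^\times$, then $\rho(P)$ is a unit of $E^*$, by the Cayley--Hamilton theorem. The ideal $g^2E^*$ has finite index in $E^*$ and lies in $\rho(E)$. So $\rho(P)^{-n}\in1+g^2E^*\subseteq\rho(E)$ for some $n\geq1$. Thus $\rho(P)$ is a unit of $\rho(E)$. Since $\ker\rho$ is nilpotent, $P$ is a unit.
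\end{proof}

The next lemma is an elementary case of strong approximation, which plays the same role here as in Eichler's theory of orders.

\begin{lemma}\label{lem.det}
There is a nonzero $h\in\Fp[t]$ such that $\delta(H)$ and $\delta(H')$ are unions of cosets of $h\OO$.
\end{lemma}

\begin{proof}
We first prove the following claim.
\begin{quote}
\emph{Claim:} Let $P\in\OO_i^{d\times d}$ and $f,y\in\OO_i$ with $f\neq0$. Then some matrix congruent to $P$ modulo $f$ has determinant $\det P+f^dy$.
\end{quote}

[\emph{Proof of the Claim:} The ring $\OO_i/f^d\OO_i$ is a product of local principal ideal rings. Over it, $P$ can be diagonalized by elementary row and column operations, and these lift to $\OO_i$. So we may assume $P\equiv\operatorname{diag}(c_1,\ldots,c_d)\pmod{f^d}$. Write $\det P+f^dy=c_1\cdots c_d+f^dy_1$.

Start from this diagonal matrix. Add $f$ in each position $(j,j+1)$, and add $(-1)^{d-1}fy_1$ in position $(d,1)$. The result has the required determinant.]

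By Lemma~\ref{lem.comm}, the additive group of block tuples coming from $H$ lies between $g\prod_i\OO_i^{d_i\times d_i}$ and $g^{-1}\prod_i\OO_i^{d_i\times d_i}$. Apply the Claim to $g$ times a block, with $f=g^2$. It shows that changing the block by a multiple of $g$ can change its determinant by any element of $g^{d_i}\OO_i$. The same holds for $H'$. So $h=g^{\max d_i}$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cores}]
Compute $g$ with $\rho(E)\subseteq g^{-1}\Omega$, and put $f=g^{\max d_i}$. Then $\delta(H)$ and $\delta(H')$ lie in $f^{-1}\OO$. Let
\[
\Delta=\{(\gamma,\gamma')\in(f^{-1}\OO)^2:\ \gamma\gamma'\in\OO^\times\}.
\]
By Lemma~\ref{lem.crit}, we have $\mathbf M\cong\mathbf M'$ if and only if $\delta(H)\times\delta(H')$ meets $\Delta$.

For each nonzero $h\in\Fp[t]$, we can compute the images of both sets in the finite group $(f^{-1}\OO/h\OO)^2$. Indeed, $\delta(A)$ modulo $h\OO$ depends only on the class of $A$ in the finite module $H/f_1H$, where $f_1\in\Lambda$ is a monic lift of a scalar multiple of $fh$. The same holds for $H'$. For $(\gamma,\gamma')\in\Delta$, the ideal $\gamma\OO$ is one of the finitely many fractional ideals between $f\OO$ and $f^{-1}\OO$. So $\Delta$ is a computable finite union of orbits of the finitely generated group $\OO^\times\times\OO^\times$.

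Now run two searches in parallel. The first looks for mutually inverse $A\in H$ and $A'\in H'$. The second looks for an $h$ for which the two images are disjoint. If $\mathbf M\cong\mathbf M'$, only the first search succeeds. Otherwise only the second succeeds, by Lemma~\ref{lem.det}.
\end{proof}

\subsection{Decidability results about additive CA}

For the periodic part we use a result of Epperlein.

\begin{theorem}[{\cite[Corollary 5.17]{Epp17}; see also \cite{JK}}]\label{thm.epp}
Conjugacy of periodic cellular automata on one-dimensional subshifts of finite type is decidable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm.dec}]
The integers $e^+$ and $e$ are obtained by factoring the $\chi_p$.

The dual of $K_j$ is $M/(tM+\ker t^j)$, and the chain of submodules $\ker t^j$ stabilizes. So the transient profile is computable.

The dual of the periodic part is a computable, finitely generated $(\Z/m\Z)[x^{\pm1}]$-module. A presentation of it describes the periodic part as a periodic CA on a subshift of finite type. So Theorem~\ref{thm.epp} applies.

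The cores are compared by Theorem~\ref{thm.cores}. The remaining assertions follow from Theorem~\ref{thm.main}.
\end{proof}

Over the alphabet $\Fp$, the classification can be written out in full.

\begin{corollary}
Let $f,g\in\Fp[x^{\pm1}]$ be nonconstant. The linear CA $f(\sigma)$ and $g(\sigma)$ are conjugate if and only if one of the following holds, possibly after replacing $x$ by $x^{-1}$ in $f$, in $g$, or in both.
\begin{enumerate}
\item Both $f$ and $g$ involve positive and negative exponents, and the difference between the largest and the smallest exponent is the same for both.
\item Both are monomials of the same degree.
\item We have $f=h(x^d)$ and $g=h(cx^d)$ for some $h\in\Fp[x]$, $d\geq1$ and $c\in\Fp^\times$.
\end{enumerate}
\end{corollary}

\begin{proof}
Reflecting $\Z$ is a conjugacy. The only factor $t-f$ is expanding if $f$ has exponents of both signs, and shift-like if $f$ is a monomial. In these two cases the only nontrivial invariant is $e^+$ or $e$, respectively. This gives cases 1 and 2.

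In the remaining case we may assume that $f$ and $g$ are polynomials with at least two terms. Then $N$ is the whole space. So the automata are conjugate if and only if their duals $M$ and $M'$ are isomorphic over $\Fp[t]$. In case 3 they are, via $x^{j+dn}\mapsto c^nx^{j+dn}$ for $0\leq j<d$.

Conversely, let $M\cong M'$. For $a\in\Fp$, the dimension of $M/(t-a)M$ is the number of nonzero roots of $f-a$, counted with multiplicity. Hence $f$ and $g$ have the same degree and the same constant term $a_0$, and $f-a_0$ and $g-a_0$ vanish to the same order at $0$.

By Proposition~\ref{prop.homs} there is a function field containing elements $\xi$ and $\eta$ such that $f(\xi)=t=g(\eta)$ and $\xi^{\pm1}$ is integral over $\Fp[\eta^{\pm1}]$. The functions $\xi$ and $\eta$ have the same poles, with the same orders. Every zero of $\xi$ is a zero of $\eta$, again of the same order.

So $\xi/\eta$ has no zeros, and it is a constant $\gamma\in\overline{\mathbb F}_p^{\,\times}$. Thus $g(x)=f(\gamma x)$. If $d$ is the greatest common divisor of the exponents of $f$, then $c=\gamma^d$ lies in $\Fp$.
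\end{proof}

\subsection{Digression: Stable conjugacy is weaker than conjugacy}

We finally show that Theorem~\ref{thm.main} \textbf{(b)} fails for tangled automata.

Let $\psi$ be an automorphism of a full shift. Choose one point $c_i$ in each shift orbit of length $2$, and write $\psi(c_i)=\sigma^{r_i}c_{\pi(i)}$. The \emph{gyration number} of $\psi$ is $\sum_ir_i$ modulo $2$.

By the sign-gyration theorem \cite{KR,KRW}, if $\psi$ acts trivially on the dimension group, then its gyration number equals the parity of the permutation that it induces on the fixed points. Every automorphism of $S_5$ is such a map times a power of $\sigma$. The shift itself fixes the fixed points and has gyration number $10\equiv0$. So the equality holds for all automorphisms of $S_5$.

\begin{proposition}
Let $f=x^2+x-1\in\mathbb F_5[x]$. For $\ell\in\mathbb F_5[x]$, define a linear CA over $\mathbb F_5^2$ by
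\[
F_\ell(y,z)=\bigl(f(\sigma)y,\ \sigma z+\ell(\sigma)y\bigr).
\]
Then $F_1$ and $F_{2-x}$ are stably conjugate, but not conjugate.
\end{proposition}

\begin{proof}
Let $\ell\in\{1,2-x\}$. The factors of $F_\ell$ are $t-f$, which is critical, and $t-x$, which is shift-like. Since $\ell$ is coprime to $f-x=x^2-1$, the components are
\[
D=0\times S_5,\qquad N=\{((\sigma^2-1)w,\ \ell(\sigma)w):w\in S_5\}.
\]
In the coordinate $w$, the automaton acts on $N$ as $f(\sigma)$, and the core is $w\mapsto(\sigma^2-1)w$. So the invariants do not depend on $\ell$, and the two automata are stably conjugate.

Suppose that $\varphi$ is a conjugacy from $F_1$ to $F_{2-x}$ with $\varphi(0)=0$. It restricts to an automorphism $\psi$ of the shift $D=S_5$. By Theorem~\ref{thm.rigid}, it also restricts to an additive automorphism $\alpha$ of $(S_5,f(\sigma))$ in the coordinate $w$.

Apply Proposition~\ref{prop.homs} to the dual of $\alpha$. The equation $f(\xi)=f(\eta)$ reads $(\xi-\eta)(\xi+\eta+1)=0$. The component $\xi=-1-\eta$ is not good, because $(1+\eta)^{-1}\notin\mathbb F_5[\eta^{\pm1}]$. So $\alpha$ commutes with $\sigma$, and hence $\alpha=c\sigma^j$ for some $c\in\mathbb F_5^\times$ and $j\in\Z$.

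If $\sigma^2w=w$, then $(0,w)$ lies in both $N$ and $D$ for $F_1$. Hence $\psi(w)=c\sigma^j(2-\sigma)w$. Write $(a,b)$ for the point $i\mapsto a+(-1)^ib$. The automorphism $c^{-1}\sigma^{-j}\psi$ then sends $(a,b)$ to $(a,3b)$.

This automorphism fixes all fixed points. For each of the five values of $a$, it sends $(a,1)$ to $\sigma(a,2)$ and $(a,2)$ to $(a,1)$. Its gyration number is therefore odd, which is a contradiction.
\end{proof}

\begin{remark}
By Theorem~\ref{thm.main}, all large powers of these two automata are conjugate. The obstruction above concerns the action of the finite group $J$ on a full shift. Whether conjugacy of two tangled automata with the same invariants is decidable is not settled here.
\end{remark}

\end{document}
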